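\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{center}
{\large\bf The Einstein-Weyl equation $(u^2)_{xy}+u_{yy}+2u_{xt}=0$: global solutions on half-planes, longtime behaviour and the threshold of wave breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract:} We study the Cauchy problem for an integrable Einstein-Weyl equation whose longtime behaviour was derived formally by Yi, Chen, Tian and Xu. First, for smooth compactly supported data of small size $\eps$, we prove that the solution exists for all time on a half-plane $x\ge -c\eps^{-2}$. It converges there, at an algebraic rate, to a nonlinear self-similar solution. The profile is an explicit Abel transform of the initial data, so no Riemann-Hilbert problem has to be solved. Second, using the scattering data of the Lax pair, we find the optimal constant $c$ and the asymptotic breaking time, with no genericity assumption. In addition, for data of any size, global existence and the same asymptotics hold near the leading edge of the support.

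\section{\bf Introduction}
Three-dimensional Einstein-Weyl geometry is closely tied to dispersionless integrable systems. In 2001, Dunajski, Mason and Tod related it to the dKP (dispersionless Kadomtsev-Petviashvili) equation \cite{DMT}. In 2014, Ferapontov and Kruglikov characterized integrability, in several classes of equations, by the Einstein-Weyl property of the linearization \cite{FK}. One of the integrable canonical forms in their work is
\begin{equation}\label{EW}
(u^2)_{xy}+u_{yy}+2u_{xt}=0 .
\end{equation}
It is the condition $[\hat L_1,\hat L_2]=0$ for the vector fields
\begin{equation}\label{Lax}
\begin{aligned}
\hat L_1&=\p_y-\Lambda\p_x+2u_x\Lambda\p_\Lambda,\\
\hat L_2&=\p_t+(\tfrac12\Lambda^2+u\Lambda)\p_x-(u_x\Lambda+u_y+2uu_x)\Lambda\p_\Lambda .
\end{aligned}
\end{equation}

In 2006, Manakov and Santini introduced a formal IST (inverse spectral transform) for such pairs \cite{MS1}. They later derived longtime and breaking formulae for dKP waves \cite{MS2,MS3}. In 2015, Grinevich, Santini and Wu justified the method for the Pavlov equation, whose Lax pair contains no derivative in the spectral parameter \cite{GSW}. In 2025, Yi, Chen, Tian and Xu applied the formal method to \eqref{EW} \cite{YCTX}. Assuming that a nonlinear RH (Riemann-Hilbert) problem is uniquely solvable, they obtained
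\begin{equation}\label{old}
\p_x^{-1}u_y=t^{-1/2}\,\mathcal G+o(t^{-1/2})
\end{equation}
along the parabolas $x+y^2/2t=\mathrm{const}$. Here $\mathcal G$ depends implicitly on $u$ and is defined by nonlinear singular integral equations. They did not prove that a solution exists for large times, and they left wave breaking open.

Equation \eqref{EW} is also a quadratic quasilinear wave equation in two space dimensions. For such equations with data of size $\eps$ on a spacelike plane, the John-H\"ormander method gives existence up to a time of order $\eps^{-2}$ \cite{H}. In 1999, Alinhac proved the sharpness of this time for a class of equations and generic data \cite{A1}. Ding, Witt and Yin extended this to coefficients that depend on $u$ \cite{DWY1,DWY2}, and in 2026 Ding, Hou and Yin treated exterior domains \cite{DHY}. These results end at the first singularity. The global theorems for compactly supported data, such as \cite{A2} and the recent \cite{Yu}, require the quadratic terms to vanish or to satisfy the null condition in every direction. For \eqref{EW} the initial plane is characteristic, and the null condition fails in each direction $y/t=\la\ne0$.

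In this paper we show that there is nevertheless a true limit $t\to\infty$, on a half-plane that we determine asymptotically. Let $u(x,y,1)=\eps f(x,y)$, and let $M$ be the explicit constant \eqref{M}. For $c<1/(8M^2)$ and small $\eps$, the solution is smooth for all $t\ge1$ on $x\ge-c\eps^{-2}$. Given $\mu<1/4$, for small $\eps$ it satisfies there
\[
u=t^{-1/2}\,V\big(x,y/\sqrt t\big)+O(t^{-1/2-\mu}),
\]
where
\begin{equation}\label{VG}
V(x,s)=G\big(x+\tfrac12(s-2V)^2\big),\qquad
G(\zeta)=-\frac1{2\pi}\iint_{\R^2}u_x\big(\zeta+\tfrac12p^2,y,1\big)\,dy\,dp .
\end{equation}
This is Theorem \ref{main}. It also gives a rigorous and explicit counterpart of \eqref{old} that is uniform in time. Theorem \ref{sharp} shows that no global smooth solution exists if $c>1/(8M^2)$. As a by-product it gives the breaking time, by a formula of John-H\"ormander type. We know of no earlier rigorous result on the longtime behaviour of \eqref{EW}. We do not justify the RH problem of \cite{YCTX}, describe the singularity itself, or claim that the range of $\mu$ is optimal.

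Several ideas come from earlier work. Subsection \ref{s31} follows the vector field method of Klainerman and the approximation scheme of \cite{H}, with the ansatz of \cite{MS3}. The use of the scaling symmetry to measure the distance from self-similarity comes from the modified KdV equation \cite{HN,HG,GPR}. Our weighted energy is in the spirit of Alinhac's ghost weight \cite{A2}. The argument of Section \ref{s4} is a local form of Wigner's lower bound for time delays \cite{W}.

Section \ref{s2} treats local solutions, the radiation field and the scattering data. Section \ref{s3} proves global existence and the longtime asymptotics. Section \ref{s4} locates the wave breaking, and Section \ref{s5} discusses the limiting implicit solutions.

\section{\bf The Cauchy problem for the equation}\label{s2}
Since \eqref{EW} is invariant under translations of $x$ and $t$, we may take the data in the form
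\begin{equation}\label{data}
u(x,y,1)=\eps f(x,y),\qquad f\in C_c^\infty(\R^2),\qquad \operatorname{supp}f\subset\{x+\tfrac12y^2<0\},
\end{equation}
with $0<\eps\le1$. A \emph{solution} on $\Pi(a,T)=\{x\ge a,\ y\in\R,\ 1\le t\le T\}$ is a real $C^\infty$ function that satisfies the equation and \eqref{data} there, and vanishes for large $x$. We allow $a=-\infty$. A solution is \emph{global} on $x\ge a$ if it exists for every $T$. We write $\p_x^{-1}=-\int_x^{\infty}$ and
\[
z=x+\frac{y^2}{2t},\qquad \la=\frac yt,\qquad \theta=\eps\sqrt t .
\]

\subsection{Local solutions and their support}
We consider the equation
\begin{equation}\label{trunc}
2u_t+\chi(\eps^2x)(u^2)_y+\p_x^{-1}u_{yy}=0
\end{equation}
in two cases.
\begin{itemize}
\item[(I)] $\chi\equiv1$. This is \eqref{EW}, and we put $\Sigma=\R^2$.
\item[(II)] $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[-c,\infty)$ and $\chi=0$ on $(-\infty,-c_1]$, where $0<c<c_1$. We put $\Sigma=\{\eps^2x\ge-c_1-1\}$.
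\end{itemize}
In case (II), a solution of \eqref{trunc} solves \eqref{EW} on $x\ge-c\eps^{-2}$.

If $2\psi_t+2b\psi_y+r_y=\varphi$ and $r=\p_x^{-1}\psi_y$, then
\[
(\psi^2)_t+(b\psi^2+\psi r)_y-\tfrac12(r^2)_x=b_y\psi^2+\psi\varphi .
\]
Integrate over a region $x\ge X(y,t)$ in which $\psi$ and $r$ have bounded support. The outflow through the boundary has density $(X_t+bX_y)\psi^2+X_y\psi r+\frac12r^2$. Hence
\begin{equation}\label{en}
\frac{d}{dt}\int_{x\ge X}\psi^2\le\int_{x\ge X}(b_y\psi^2+\psi\varphi)
\qquad\text{if}\quad X_t+bX_y\ge\tfrac12X_y^2 .
\end{equation}

Let $u$ be a solution on $\Pi(a,T)$, and let $(x_0,y_0,t_0)$ be a point of this set with $t_0>1$ and $z>0$. For $\eta>0$ and $1\le t<t_0$ take
\[
X=x_0+\frac{(y-y_0)^2}{2(t_0-t)}+\eta(t-1),\qquad\text{so that}\quad X_t-\tfrac12X_y^2=\eta .
\]
At $t=1$ the region $x\ge X$ misses $\operatorname{supp}f$, because $\frac{(y-y_0)^2}{t_0-1}+y^2\ge\frac{y_0^2}{t_0}$. If $u$ vanishes in this region at some time, then $|uX_y|\le\eta$ on its boundary for a short further time. By \eqref{en} with $\psi=u$, $b=\chi u$ and Gronwall's inequality, $u$ then continues to vanish. So it vanishes for all $t<t_0$, and $\eta\to0$ gives $u(x_0,y_0,t_0)=0$. Thus $u=0$ for $z\ge0$. Uniqueness follows from \eqref{en} with $X=a$, applied to the difference of two solutions.

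Local existence follows by the usual energy method (compare \cite{IN}). Let $\cS(t)=\exp(-\frac t2\p_x^{-1}\p_y^2)$ be the unitary group with symbol $\exp(-it\xi_2^2/2\xi_1)$. For $t\ge0$ the symbol is bounded and holomorphic in $\operatorname{Im}\xi_1>0$. By the Paley-Wiener theorem, $\cS(t)$ preserves the subspace of $H^N$ consisting of functions that vanish for $x>0$. Replace $\chi uu_y$ by $j(\chi\,ju\,\p_yju)$, where $j$ is a symmetric mollifier in $y$ alone. The Duhamel equation is then solvable by contraction in that subspace.

We use Moser's inequality on a unit square:
\begin{equation}\label{moser}
\|\p^\alpha f_1\,\p^{\alpha'}f_2\|_{L^2}\le C_n\big(\|f_1\|_{L^\infty}\|f_2\|_{H^n}+\|f_2\|_{L^\infty}\|f_1\|_{H^n}\big),\qquad|\alpha|+|\alpha'|\le n .
\end{equation}
Summing over squares gives, uniformly in $j$,
\[
\frac d{dt}\|u\|_{H^N}\le C_N\|u\|_{W^{1,\infty}(\Sigma)}\|u\|_{H^N}.
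\]
Removing the mollifier gives a solution that lies in every $H^N$ and vanishes for $x\ge0$. It can be continued while $\|u\|_{W^{1,\infty}(\Sigma)}$ is bounded. By the equation it is also smooth in $t$.

The field $\Omega=t\p_y-y\p_x$ commutes with $2\p_t+\p_x^{-1}\p_y^2$. Apply \eqref{en} with $X=-n$ to the functions $\p^\alpha\Omega^ku$, $|\alpha|\le N$, where $\p=(\p_x,\p_y)$. The source terms are linear in these functions, with bounded coefficients, apart from products that contain fewer factors $\Omega$ on each function. Induction on $k$, with $n\to\infty$, shows that they all lie in $L^2(\R^2)$. We have obtained the following.

\begin{prop}\label{local}
Solutions of \eqref{trunc}, \eqref{data} on $\Pi(a,T)$ are unique and vanish for $z\ge0$. A solution on the whole plane exists for a short time, with all $\p^\alpha\Omega^ku$ locally bounded in time in $L^2$. It continues as long as $\|u\|_{W^{1,\infty}(\Sigma)}$ stays bounded.
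\end{prop}

\subsection{The radiation field}
Put $u=\eps t^{-1/2}U(z,\la,\theta)$. Then $\p_x=\p_z$, $\Omega=\p_\la$, and $\p_y$ becomes $B=\la\p_z+t^{-1}\p_\la$. Equation \eqref{trunc} reads
\begin{equation}\label{U}
U_\theta+2\chi\,UBU+\eps^2\theta^{-3}\p_z^{-1}U_{\la\la}=0,\qquad\theta\ge\eps,
\end{equation}
with $\chi=\chi(\eps^2z-\frac12\theta^2\la^2)$. The fields $\p_z,\p_\la,B$ commute with the linear part.

Let $\cH^N$ be the space with norm $\|g\|_N=\sum\|\Gamma^\alpha g\|_{L^2}$, where $\Gamma^\alpha$ runs over products of at most $N$ of the fields $\p_z,\p_\la,\la\p_z$. Replacing $\la\p_z$ by $B$ gives an equivalent norm, uniformly for $t\ge1$. Sobolev's inequality gives $\|\Gamma^\alpha g\|_{L^\infty}\le C\|g\|_{|\alpha|+2}$. From now on $\cS$ acts in the variables $(z,\la)$. Since $\la\p_z\cS(s)=\cS(s)(\la\p_z+s\p_\la)$, it is a strongly continuous group on each $\cH^N$.

The solution of the linear part of \eqref{U} with the same data is $U_0=\cS(-1/t)F$, where
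\[
F=\cS(1)\big[f(z-\tfrac12\la^2,\la)\big].
\]
The radiation field $F$ lies in every $\cH^N$ and vanishes for $z\ge0$. It is nonzero if $f$ is. To compute it, define
\[
\cR f(\gamma,\la)=\int_\R f(\gamma+\tfrac12\la^2-\la y,y)\,dy,\qquad
\cA g(\gamma)=\int_\R g(\gamma+\tfrac12p^2)\,dp=2\int_\gamma^\infty\frac{g(\zeta)\,d\zeta}{\sqrt{2(\zeta-\gamma)}} .
\]
For the linearized equation, the integral in $y$ of the solution over the line $x=\gamma-\la y+\frac12\la^2t$ does not depend on $t$. With $y=\la t+p\sqrt t$ this says
\[
\cR f(\gamma,\la)=\int U_0\big(\gamma+\tfrac12p^2,\la+p/\sqrt t\big)\,dp .
\]
Letting $t\to\infty$ gives $\cR f=\cA F$. Polar coordinates show that $\cA^2g(\gamma)=2\pi\int_\gamma^\infty g$. Therefore
\begin{equation}\label{F}
\cR f=\cA F,\qquad F=-\frac1{2\pi}\cA\,\p_\gamma\cR f .
\end{equation}
We set
\begin{equation}\label{M}
M=\sup_{z,\ \la\ne0}\big(-\operatorname{sgn}(\la)F_z(z,\la)\big),\qquad
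M_1=\sup_{z,\la}\big(-\la F_z(z,\la)\big).
\end{equation}
Both are finite. If $f\not\equiv0$ they are positive, because a nonzero function in $L^2(dz)$ is not monotone. By continuity, $|F_z(z,0)|\le M$.

\subsection{Scattering data and their time evolution}
Let $u$ be a solution of \eqref{EW} on $\Pi(a,T)$, extended by zero to $z>0$. At each time the trajectories of $\hat L_1$ solve
\begin{equation}\label{traj}
X_y=-\Lambda,\qquad\Lambda_y=2\Lambda\,u_x(X,y,t).
\end{equation}
In $z>0$ they are lines $\Lambda=\la_\pm$, $X=\gamma_\pm-\la_\pm y+\frac12\la_\pm^2t$, on which $z=\gamma_\pm+(y-\la_\pm t)^2/2t$.

Fix incoming parameters $\la_-\ne0$, $\gamma_-<0$ for $y\to-\infty$. At $t=1$, integration of \eqref{traj} gives the outgoing parameters
\begin{equation}\label{born}
\la_+=\la_-+2\eps\la_-\p_\gamma\cR f(\gamma_-,\la_-)+O(\eps^2),\qquad\gamma_+=\gamma_-+O(\eps).
\end{equation}
Suppose that
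\begin{equation}\label{inside}
\gamma_+<0,\qquad a<-\tfrac12\big(|\la_\pm|\sqrt T+\sqrt{-2\gamma_\pm}\big)^2 .
\end{equation}
Put $y_\pm=\la_\pm t\pm\sqrt{-2\gamma_\pm t}$. The incoming line first meets $z=0$ at $y_-$, and the outgoing line last meets it at $y_+$. Let $I$ be the set of $t\in[1,T]$ for which the trajectory with parameters $(\la_-,\gamma_-)$ exists for all $y$, stays in $\{x>a\}\cup\{z>0\}$, and is the line $(\la_+,\gamma_+)$ for $y\ge y_+$.

Since $\Lambda$ keeps its sign, $X$ is monotone. On $[y_-,y_+]$ it therefore lies between the numbers $-y_\pm^2/2t$, which exceed $a$ uniformly by \eqref{inside}. So $1\in I$. For $t\in I$ these arcs lie in a fixed compact subset of $x>a$, and \eqref{traj} bounds $\Lambda$ on them. Hence $I$ is closed.

For times near a point of $I$, the trajectory exists and ends in a line, by continuous dependence. The vectors $\p_t+X_t\p_x+\Lambda_t\p_\Lambda$ and $\hat L_2$ are both invariant under the flow of $\hat L_1$, and they agree on the incoming line. They therefore agree on the outgoing line, where this means $\Lambda_t=0$ and $X_t=\frac12\Lambda^2$. So the outgoing parameters are constant, and $I$ is open. This proves the following rigorous form of the evolution law in \cite{YCTX}.

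\begin{prop}\label{scat}
Under \eqref{inside}, the trajectory with incoming parameters $(\la_-,\gamma_-)$ exists for every $t\in[1,T]$, and its outgoing parameters do not depend on $t$.
\end{prop}

\section{\bf The longtime behaviour of the solutions}\label{s3}
In this section the data may be $\eps f_\eps$, where $f_\eps\to f$ in $C^\infty$ and the supports lie in a fixed compact subset of $\{x+\frac12y^2<0\}$. The quantities $F,M,M_1$ refer to $f$. We allow $f=0$, with the convention $1/0=\infty$.

\subsection{Times of order $\eps^{-2}$}\label{s31}
In case (I), fix $\theta_1<1/(2M_1)$. In case (II), assume $c_1<1/(8M^2)$ and let $\theta_1$ be arbitrary. Put $h(\sigma)=\int_0^\sigma\chi(-\frac12p^2)\,dp$ and define $\bar U$ by
\begin{equation}\label{hopf}
\bar U=F(\zeta,\la),\qquad z=\zeta+2h(\theta\la)F(\zeta,\la).
\end{equation}
For $0\le\theta\le\theta_1$, the Jacobian $J=1+2h(\theta\la)F_z(\zeta,\la)$ is at least $1-2\theta_1M_1>0$ in case (I). It is at least $1-2M\sqrt{2c_1}>0$ in case (II). So $\bar U$ is smooth, and
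\[
\bar U_\theta+2\bar\chi\,\la\bar U\bar U_z=0,\qquad\bar\chi=\chi(-\tfrac12\theta^2\la^2),\qquad\bar U|_{\theta=0}=F .
\]

The function $h(\theta\la)/\la$ has bounded $\la$-derivatives. In the coordinates $(\zeta,\la)$, each of $\p_z,\p_\la,\la\p_z$ is therefore a combination of $\p_\zeta,\p_\la,\la\p_\zeta$ whose coefficients have bounded derivatives along these fields. Hence $\bar U$ is bounded in every $\cH^N$. By its equation it is also continuous in $\theta$ with values in $\cH^N$.

In case (II) we replace the coefficient $\chi(\eps^2x)$ in \eqref{U} by $\chi(\eps^2x)\chi(-\eps^2z)$, for this subsection only. This changes nothing for $U$, which vanishes for $z\ge0$. On the support of the new coefficient, $\theta|\la|\le2\sqrt{c_1}$, and so $\eps^2|\la|\le C\eps$. All its $\Gamma$-derivatives are thus bounded uniformly for $\eps\le\theta\le\theta_1$. For fixed $\theta>0$ they converge pointwise to those of $\bar\chi$ as $\eps\to0$.

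Let $\tilde U=\cS(-1/t)\bar U(\theta)$ and $e=U-\tilde U$. Then, in the Duhamel sense,
\[
e_\theta+2\chi UBe+\eps^2\theta^{-3}\p_z^{-1}e_{\la\la}=-2\chi eB\tilde U-\mathcal E,\qquad
\mathcal E=2\chi\tilde UB\tilde U+\cS(-1/t)\bar U_\theta .
\]
Fix $N\ge5$. The residual $\mathcal E$ is uniformly bounded in $\cH^N$. For each fixed $\theta>0$ it tends to zero in $\cH^N$, because $t\to\infty$ as $\eps\to0$. By dominated convergence, $\int_\eps^{\theta_1}\|\mathcal E\|_N\,d\theta\to0$. Also $\|e\|_N\to0$ at $\theta=\eps$.

Apply at most $N$ of the fields $\p_z,\p_\la,B$ and take the $L^2$ energy. The linear part generates a unitary evolution, and the top-order transport term is integrated by parts. In every remaining product, one factor carries at most $N-2$ fields and is estimated in $L^\infty$. For the norm built with $B$ we get
\[
\frac d{d\theta}\|e\|_N\le C(1+\|e\|_N)\|e\|_N+C\|\mathcal E\|_N .
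\]
By Gronwall's inequality and Proposition \ref{local}, the solution exists up to $\theta_1$ and $\sup_\theta\|e\|_N\to0$. Finally, $\{\bar U(\theta)\}$ is compact in $\cH^N$, so $\|\tilde U-\bar U\|_N\to0$ uniformly as $t\to\infty$. We summarize.

\begin{prop}\label{phase1}
For small $\eps$, the solution of \eqref{trunc} exists on the whole plane for $\theta\le\theta_1$. For every $N$, $\|U-\bar U\|_N\to0$ as $\eps\to0$ and $t\to\infty$, uniformly in $\theta\le\theta_1$. In particular, as $\eps\to0$ the convergence is uniform on each interval $0<\theta_0\le\theta\le\theta_1$.
\end{prop}

\subsection{All later times}\label{s32}
We now work in case (II), with $c<c_1<1/(8M^2)$, and for $\theta\ge1$. Set
\[
\sigma=\theta\la=\frac{\eps y}{\sqrt t},\qquad\tau=\log\theta,\qquad v(z,\sigma,\tau)=U,\qquad D=\sigma\p_z+\eps^2\p_\sigma .
\]
Then $\eps^2x=\eps^2z-\frac12\sigma^2$. So $\chi$ and $\Sigma$ do not depend on $\tau$, and $D\chi=0$. Equation \eqref{U} becomes autonomous:
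\begin{equation}\label{v}
\cL v=0,\qquad\cL=\p_\tau+\sigma\p_\sigma+2bD+\eps^2\p_z^{-1}\p_\sigma^2,\qquad b=\chi v .
\end{equation}

Let $Q=\p_z^{-1}v_\sigma+\chi v^2$. Then \eqref{v} says $v_\tau=-DQ$. Hence
\[
Q_\tau=-\p_z^{-1}\p_\sigma DQ-2bDQ .
\]
Since $\p_z^{-1}\p_\sigma D=\sigma\p_\sigma+1+\eps^2\p_z^{-1}\p_\sigma^2$, this is $\cL Q+Q=0$. For any $\psi$ write $r_\psi=\eps^2\p_z^{-1}\psi_\sigma$. The function
\[
g=Q_z=v_\sigma+(\chi v^2)_z
\]
then satisfies
\begin{equation}\label{g}
v_\tau=-(\sigma g+r_g),\qquad\cL g=-g-2b_z(\sigma g+r_g).
\end{equation}
We show that $g$ decays, which makes $v_\tau$ integrable.

\medskip\noindent\emph{The bootstrap assumption.}
Let $\bar v$ be $\bar U$ in the new variables, so that $\bar v=F(\zeta,\sigma/\theta)$ with $z=\zeta+2h(\sigma)\bar v$. The lower bound for $J$ does not depend on $\theta$. Therefore
\[
A=2+\sup_{\theta\ge1}\|\bar v\|_{C^1(\R^2)}<\infty,\qquad\|\bar v_\tau\|_{C^1(\Sigma)}\le C\theta^{-1},
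\]
where $C^1$ refers to $(z,\sigma)$. Assume that on some interval $1\le\theta\le\theta_2$ the solution exists and
\begin{equation}\label{boot}
\|v\|_{C^1(\Sigma)}\le A .
\end{equation}
Fix $0<\nu<1/2$. Choose $N\ge6$ and $\delta>0$ so that, with $\kappa=4/(N-1)$,
\begin{equation}\label{nu}
\tfrac12(1-\kappa)(1-\delta)-\kappa\ge\nu .
\end{equation}
We shall next choose $K\ge2$ large, then $\beta>0$ small, and finally $\eps$ small, always with
\begin{equation}\label{order}
K\eps^2\le1,\qquad K\beta(1+\sqrt{2c_1})\le1 .
\end{equation}
The constants $C_0$ below depend only on $A$, $N$ and $\chi$, and not on $K,\beta,\eps,\theta_2$.

\medskip\noindent\emph{The weighted energy.}
Let
\[
\omega=e^{K\eps^2(x+z)}=e^{K(2\eps^2z-\sigma^2/2)},\qquad\|\psi\|_\omega^2=\iint\omega\psi^2\,dz\,d\sigma .
\]
All our functions vanish for $z\ge0$ and grow at most polynomially, so the integrations by parts are legitimate. We have $D\omega=K\eps^2\sigma\omega$ and
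\[
2\psi\,\p_\sigma r_\psi=2(\psi r_\psi)_\sigma-\eps^{-2}(r_\psi^2)_z .
\]
If $\cL\psi=\varphi$, multiplication by $2\omega\psi$ therefore gives
\begin{multline*}
\frac d{d\tau}\|\psi\|_\omega^2+K\iint\omega\big(\sigma^2\psi^2+2\sigma\psi r_\psi+2r_\psi^2\big)\\
=\iint\omega\big[(1+2Db+2K\eps^2\sigma b)\psi^2+2\psi\varphi\big].
\end{multline*}
The quadratic form on the left is at least $\frac13(\sigma^2\psi^2+r_\psi^2)$. By \eqref{boot} and \eqref{order},
\[
|2Db+2K\eps^2\sigma b|\le C_0(|\sigma|+\eps^2).
\]
The factor $|\sigma|$ expresses the null condition in the direction $\la=0$. It lets the left side absorb a term that is not small. With $W(\psi)^2=\|\sigma\psi\|_\omega^2+\|r_\psi\|_\omega^2$ we obtain
\begin{equation}\label{wen}
\frac d{d\tau}\|\psi\|_\omega^2+\frac K3W(\psi)^2\le(1+C_0\eps^2)\|\psi\|_\omega^2+C_0W(\psi)\|\psi\|_\omega+2\iint\omega\psi\varphi .
\end{equation}

\medskip\noindent\emph{Decay of $g$.}
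By \eqref{g}, \eqref{wen} and Young's inequality,
\[
\frac d{d\tau}\|g\|_\omega^2\le-\Big(1-C_0\eps^2-\frac{C_0}K\Big)\|g\|_\omega^2\le-(1-\delta)\|g\|_\omega^2
\]
for large $K$ and small $\eps$. At $\theta=1$ we have $\sigma=\la$, and $\omega\le1$ on $z\le0$. So Proposition \ref{phase1} bounds the initial value uniformly in $\eps$. Thus
\begin{equation}\label{glow}
\|g\|_\omega\le C\theta^{-(1-\delta)/2}.
\end{equation}

\medskip\noindent\emph{Growth of the high derivatives.}
For $\alpha=(i,j)$ write $\p^\alpha=\p_z^i(\beta\p_\sigma)^j$, and put
\[
E^2=\sum_{|\alpha|\le N}\|\p^\alpha v\|_\omega^2,\qquad W^2=\sum_{|\alpha|\le N}W(\p^\alpha v)^2 .
\]
Commuting \eqref{v} with $\p^\alpha$ gives
\begin{equation}\label{comm}
\cL\p^\alpha v=-j\p^\alpha v-2\sigma[\p^\alpha,b]v_z-2j\beta\,\p^{(i,j-1)}(bv_z)-2\frac{\eps^2}\beta[\p^\alpha,b](\beta v_\sigma).
\end{equation}
Tile the plane by unit squares in the variables $(z,\sigma/\beta)$. On $\operatorname{supp}b$ we have $|\sigma|\le\sqrt{2c_1}$. By \eqref{order}, each square that meets $\operatorname{supp}b$ lies in $\Sigma$, and $\log\omega$ varies on it by at most $3$. On these squares apply \eqref{moser} with $n=N-1$ to first derivatives of $b$ and $v$, and to the pair $b,v_z$. Summing the squares of the resulting bounds gives
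\[
\|[\p^\alpha,b]v_z\|_\omega+\|[\p^\alpha,b](\beta v_\sigma)\|_\omega+j\|\p^{(i,j-1)}(bv_z)\|_\omega\le C_0E .
\]
The first term on the right of \eqref{comm} has a good sign. In the second term, we move the factor $\sigma$ onto $\p^\alpha v$. Then \eqref{wen} yields
\[
\frac d{d\tau}E^2+\frac K3W^2\le E^2+C_0WE+C_0\Big(\beta+\frac{\eps^2}\beta\Big)E^2 .
\]
With the stated order of choices, $\frac d{d\tau}E^2\le2E^2$. Hence $E\le C\theta$, and this growth rate does not depend on $N$. Since $g=v_\sigma+(bv)_z$, another use of \eqref{moser} gives
\begin{equation}\label{ghigh}
\sum_{|\alpha|\le N-1}\|\p^\alpha g\|_\omega\le C\theta .
\end{equation}
Here and below $C$ may depend on $K$ and $\beta$, but not on $\eps$ or $\theta_2$.

\medskip\noindent\emph{Closing the argument.}
Let $\tilde\chi(\eps^2x)$ be a cutoff equal to $1$ on $\Sigma$ and supported in $\eps^2x\ge-c_1-2$. On the part of its support where $z\le0$, its $(z,\sigma)$-derivatives are bounded and $\omega\ge e^{-2K(c_1+2)}$. So \eqref{glow} and \eqref{ghigh} bound $\tilde\chi g$ in the unweighted spaces $L^2$ and $H^{N-1}$. Interpolation and \eqref{nu} give
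\[
\|g\|_{C^2(\Sigma)}\le C\|\tilde\chi g\|_{H^4}\le C\theta^{-\nu}.
\]
On $\Sigma\cap\{z\le0\}$, both $|\sigma|$ and $\eps^2|z|$ are bounded. The operator $\eps^2\p_z^{-1}$ is therefore bounded there in the supremum norm, uniformly in $\eps$. From \eqref{g},
\begin{equation}\label{vt}
\|v_\tau\|_{C^1(\Sigma)}+\|g\|_{C^2(\Sigma)}\le C_1\theta^{-\nu},
\end{equation}
with $C_1$ independent of $\eps$ and $\theta_2$.

Now choose $\theta_1>1$ with $C_1\theta_1^{-\nu}/\nu\le\frac12$. For small $\eps$, Proposition \ref{phase1} gives $\|v\|_{C^1(\Sigma)}\le A-\frac32$ on $[1,\theta_1]$. After $\theta_1$, the norm increases by at most $\frac12$, by \eqref{vt}. This improves \eqref{boot}. By continuity and Proposition \ref{local}, the solution of \eqref{trunc} exists for all time, and \eqref{vt} holds for all $\theta\ge1$.

It follows that $v$ has a limit $v_\infty$, with
\begin{equation}\label{limit}
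\|v-v_\infty\|_{C^1(\Sigma)}\le C\theta^{-\nu}.
\end{equation}
After any time $\theta_1$, both $v$ and $\bar v$ change by $O(\theta_1^{-\nu})$. Since $\theta_1$ may be taken as large as we please, Proposition \ref{phase1} also gives
\begin{equation}\label{unif}
\sup_{\theta\ge1}\|v-\bar v\|_{C^1(\Sigma)}\to0\qquad(\eps\to0).
\end{equation}

\subsection{The limit profile}
On $x\ge-c\eps^{-2}$ put $V(x,s)=\eps v_\infty(x+\frac12s^2,\eps s)$. It is a $C^1$ function that vanishes for $x+\frac12s^2\ge0$. Since $g\to0$ and $\chi=1$ there,
\begin{equation}\label{Veq}
V_s=(s-2V)V_x .
\end{equation}
By \eqref{trunc}, the mass $m(x)=\int u\,dy$ is conserved for each $x$. Passing to the limit gives $\int V\,ds=m(x)$.

Let $p=s-2V$. Along the characteristics $dx/ds=-p$ of \eqref{Veq}, both $V$ and $\zeta=x+\frac12p^2$ are constant. Follow a characteristic towards $p=0$. Then $x$ increases, so the characteristic stays in the half-plane, and it reaches $p=0$ at $x=\zeta$.

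At any zero of $p$ we have $V_s=0$, and so $p_s=1$. Also $p=s$ for large $|s|$. Hence $p(\zeta,\cdot)$ has exactly one zero for each $\zeta$. If $G(\zeta)$ is the value of $V$ at this zero, then $G$ is $C^1$ and $V=G(x+\frac12p^2)$. Since $\int VV_s\,ds=0$,
\[
m(x)=\int V\,(1-2V_s)\,ds=\int G(x+\tfrac12p^2)\,p_s\,ds=\cA G(x).
\]
The relation between the profile and the mass is therefore linear. Inverting $\cA$ gives $G=-\frac1{2\pi}\cA m'$, which is \eqref{VG}.

By \eqref{F}, $G$ is $\eps$ times the radiation field of $f_\eps$ at $\la=0$, so $|G'|\le\eps(M+o(1))$. Where $G'(x+\frac12p^2)\ne0$ we have $|p|\le\sqrt{2c}/\eps$, and hence $|2pG'|<1$. Thus $p\mapsto p+2G(x+\frac12p^2)$ is increasing, and \eqref{VG} has a unique root $V$.

Finally, where $\chi=1$,
\[
t\,\p_x^{-1}u_y=\p_z^{-1}Dv=\sigma v-\eps^2v^2+\eps^2\p_z^{-1}g ,
\]
and the last term is $O(\theta^{-\nu})$. With $\mu=\nu/2$, the results \eqref{vt}, \eqref{limit}, \eqref{unif} and Proposition \ref{phase1} give the main theorem.

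\begin{thm}\label{main}
Let $0<c<1/(8M^2)$ and $0<\mu<1/4$. For all sufficiently small $\eps$, the problem \eqref{EW}, \eqref{data} has a unique global smooth solution on $x\ge-c\eps^{-2}$. On this half-plane it has the following properties.

{\rm(i)} Let $V$ be given by \eqref{VG}, evaluated at $(x,s)$ with $s=y/\sqrt t$. For $t\ge\eps^{-2}$,
\begin{align*}
\big|u-t^{-1/2}V\big|&\le C\eps\,t^{-1/2}(\eps^2t)^{-\mu},\\
\big|\p_x^{-1}u_y-t^{-1}(sV-V^2)\big|&\le C\,t^{-1}(\eps^2t)^{-\mu},
\end{align*}
with $C$ independent of $\eps$.

{\rm(ii)} Let $\bar u=0$ for $z\ge0$, and for $z\le0$ let $\bar u$ be the unique root of
\[
\bar u=\frac\eps{\sqrt t}\,F\Big(x+\frac{y^2}{2t}-2y\bar u,\ \frac yt\Big),
\]
with $F$ given by \eqref{F}. Then $u=\bar u+o(\eps t^{-1/2})$ uniformly in $(x,y)$ as $\eps\to0$ and $t\to\infty$, with no relation required between $\eps$ and $t$.
\end{thm}

Part (ii) covers the directions $y/t\ne0$ considered in \cite{YCTX}, for as long as the front in that direction lies in the half-plane. Part (i) concerns the vertex of the parabola. There $\p_x^{-1}u_y$ is of order $t^{-1}$, so its leading term lies inside the remainder of \eqref{old}.

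Now let $u_0\in C_c^\infty(\R^2)$ be nonzero and of any size, and let $R$ be the largest value of $x$ on its support. After a translation, the support condition in \eqref{data} holds. Take a smooth $\chi_0$ equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. Since $u_0$ vanishes to infinite order on $x=R$,
\[
f_\eps=\eps^{-1}\chi_0\big((x-R)/\eps\big)u_0\to0\quad\text{in }C^\infty .
\]
Moreover $\eps f_\eps=u_0$ on $x\ge R-\eps$. Theorem \ref{main} with $f=0$ gives the following.

\begin{cor}
For every nonzero $u_0\in C_c^\infty(\R^2)$ and every $\mu<1/4$ there is $a<R$ such that the solution of \eqref{EW} with $u(\cdot,1)=u_0$ is global on $x\ge a$. There it satisfies $u=t^{-1/2}V(x,y/\sqrt t)+O(t^{-1/2-\mu})$, with $V$ given by \eqref{VG}.
\end{cor}

\section{\bf The wave breaking}\label{s4}
In this section $f\not\equiv0$ is fixed and $\chi\equiv1$, so that $J=1+2\theta\la F_z(\zeta,\la)$. Take $\la_*\ne0$, $\theta_*>0$ and $c$ such that
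\begin{equation}\label{bad}
J_*(\zeta):=1+2\theta_*\la_*F_z(\zeta,\la_*)\ \text{ is negative somewhere},\qquad c>\tfrac12\theta_*^2\la_*^2 .
\end{equation}
Suppose that a solution exists on $\Pi(-c\eps^{-2},\theta_*^2\eps^{-2})$ for a sequence $\eps\to0$. We derive a contradiction.

\subsection{The solution ahead of the fold}
By Sard's theorem we may decrease $\theta_*$ slightly, keeping \eqref{bad}, so that all zeros of $J_*$ are simple. Let $\zeta_0<0$ be the largest zero. Then $J_*>0$ to its right, and $J_*<0$ just to its left. We can therefore fix $\gamma<\zeta_0<\zeta_2<\zeta_1<0$ with
\begin{equation}\label{neg}
\int_\gamma^{\zeta_1}\frac{J_*(\zeta)\,d\zeta}{\sqrt{2(\zeta-\gamma)}}<0 .
\end{equation}
Choose $\eta>0$ with $\zeta_2-\eta\theta_*>\zeta_0$. For $0\le\theta\le\theta_*$ put
\[
\zeta_b=\zeta_2+\eta(\theta-\theta_*)+\ell(\la-\la_*)^2,\qquad Z(\la,\theta)=\zeta_b+2\theta\la F(\zeta_b,\la),
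\]
and let $\Delta_\theta=\{z\ge Z(\la,\theta)\}$.

For large $\ell$, the set $\{\zeta_b\le\zeta\le0\}$ is compact, and $\la$ is as close to $\la_*$ on it as we wish. Since $J$ is affine in $\theta$ and equals $1$ at $\theta=0$, we then have $J\ge j_0>0$ for $\zeta\ge\zeta_b$. So \eqref{hopf} defines a smooth function $\bar U$ on $\Delta_\theta$. By \eqref{bad}, $\Delta_\theta\cap\{z\le0\}$ lies in $x>-c\eps^{-2}$ for small $\eps$. On the boundary of $\Delta_\theta$,
\begin{equation}\label{space}
Z_\theta-2\la\bar U=\eta J\ge\eta j_0 .
\end{equation}

Fix $0<\theta_0<\min\{\theta_*,1/(2M_1)\}$ and put $e=U-\bar U$. By uniqueness and Proposition \ref{phase1} in case (I), $\|e\|_{H^3(\Delta_{\theta_0})}\to0$. For $\theta\ge\theta_0$,
\[
e_\theta+2UBe+\eps^2\theta^{-3}\p_z^{-1}e_{\la\la}=-2eB\bar U-2t^{-1}\bar U\bar U_\la-\eps^2\theta^{-3}\p_z^{-1}\bar U_{\la\la}.
\]
All terms are supported in a bounded part of $\Delta_\theta$, and the last two are $O(\eps^2)$ in $H^3(\Delta_\theta)$.

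Let $\psi$ be a $(z,\la)$-derivative of $e$ of order at most $3$, and let $r=\p_z^{-1}\psi_\la$. In the $L^2(\Delta_\theta)$ energy identity for $\psi$, the outflow through $z=Z$ has density
\[
(Z_\theta-2\la U+2t^{-1}UZ_\la)\psi^2+\eps^2\theta^{-3}(2Z_\la\psi r+r^2).
\]
By \eqref{space} this is at least $(\eta j_0-C|e|-C\eps^2)\psi^2$. It is nonnegative while $\|e\|_{H^3}$ and $\eps$ are small. The commutators are bounded by the Sobolev product inequalities on $\Delta_\theta$, whose constants are uniform in $\theta$. So, while $\|e\|_{H^3}$ is small,
\[
\frac d{d\theta}\|e\|_{H^3(\Delta_\theta)}^2\le C\|e\|_{H^3(\Delta_\theta)}^2+C\eps^4 .
\]
Gronwall's inequality and continuity give
\begin{equation}\label{ahead}
U\to\bar U\quad\text{in }C^1(\Delta_{\theta_*})\qquad(\eps\to0).
\end{equation}

\subsection{The obstruction from the scattering data}
Take the trajectory \eqref{traj} with $(\la_-,\gamma_-)=(\la_*,\gamma)$, at the time $t=\theta_*^2\eps^{-2}$. By \eqref{born} and \eqref{bad}, condition \eqref{inside} holds for small $\eps$, so Proposition \ref{scat} applies. Introduce
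\[
\rho=\frac{y-\la_*t}{\sqrt t},\qquad P=\sqrt t\Big(\frac yt-\Lambda\Big).
\]
Along the trajectory,
\[
z_\rho=P,\qquad P_\rho=1-2\theta_*\Lambda\,U_z\Big(z,\la_*+\frac\rho{\sqrt t},\theta_*\Big),\qquad\Lambda=\la_*+\frac{\rho-P}{\sqrt t}.
\]
By \eqref{ahead}, this system converges, uniformly on compact subsets of $\{z>Z(\la_*,\theta_*)\}$, to the smooth system
\[
z_\rho=P,\qquad P_\rho=\frac1{J_*(\zeta)},\qquad\text{where }dz=J_*(\zeta)\,d\zeta .
\]
The limit system conserves $\zeta-\frac12P^2$.

On the incoming line, $P=\rho$ and $z=\gamma+\frac12P^2$. On the outgoing line, $P=\rho-\sqrt t(\la_+-\la_*)$ and $z=\gamma_++\frac12P^2$. By \eqref{born} and \eqref{F}, $\gamma_+\to\gamma$ and
\[
\sqrt t(\la_+-\la_*)\to d:=2\theta_*\la_*\cA F_z(\gamma,\la_*)=2\int_\gamma^0\frac{J_*\,d\zeta}{\sqrt{2(\zeta-\gamma)}}-2\sqrt{-2\gamma}.
\]
Follow the limit system forwards from the incoming line, and backwards from the outgoing line, until $\zeta=\zeta_1$. Both arcs stay in $z>Z(\la_*,\theta_*)$, because $\zeta_1>\zeta_2$. On them $P=-\sqrt{2(\zeta-\gamma)}$ and $P=\sqrt{2(\zeta-\gamma)}$ respectively, and $d\rho=J_*\,d\zeta/P$. They therefore end at
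\[
\rho_-=-\sqrt{-2\gamma}+\int_{\zeta_1}^0\frac{J_*\,d\zeta}{\sqrt{2(\zeta-\gamma)}},\qquad
\rho_+=d+\sqrt{-2\gamma}-\int_{\zeta_1}^0\frac{J_*\,d\zeta}{\sqrt{2(\zeta-\gamma)}} .
\]
By continuous dependence, for small $\eps$ the true trajectory has $P<0$ for all $\rho\le\rho_-$ and $P>0$ for all $\rho\ge\rho_+$. But \eqref{neg} gives
\[
\rho_+-\rho_-=2\int_\gamma^{\zeta_1}\frac{J_*\,d\zeta}{\sqrt{2(\zeta-\gamma)}}<0 ,
\]
which is a contradiction. Thus, under \eqref{bad}, there is no solution on $\Pi(-c\eps^{-2},\theta_*^2\eps^{-2})$ for small $\eps$.

If $c>1/(8M^2)$, choose $(\zeta,\la_*)$ with $-\operatorname{sgn}(\la_*)F_z(\zeta,\la_*)>1/(2\sqrt{2c})$. Then \eqref{bad} holds when $\theta_*|\la_*|$ is slightly less than $\sqrt{2c}$. If instead $\theta_*>1/(2M_1)$ is given, then \eqref{bad} holds for some $\la_*$ and all large $c$. Together with Theorem \ref{main} and case (I) of Proposition \ref{phase1}, this proves the following theorem.

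\begin{thm}\label{sharp}
Let $f\not\equiv0$. Let $a_\eps$ be the infimum of all $a$ such that \eqref{EW}, \eqref{data} has a global solution on $x\ge a$. Let $T_\eps$ be the supremum of all $T$ such that it has a solution on $\R^2\times[1,T]$. Then, with $M$ and $M_1$ as in \eqref{M},
\[
\lim_{\eps\to0}\eps^2a_\eps=-\frac1{8M^2},\qquad\lim_{\eps\to0}\eps^2T_\eps=\frac1{4M_1^2}.
\]
\end{thm}

In particular the constant in Theorem \ref{main} is optimal. A ray $y=\la t$, $z=O(1)$ with $\la\ne0$ leaves every half-plane $x\ge a$. So the limit $t\to\infty$ along such a ray, as in \eqref{old}, lies outside every half-plane on which the solution is global. The limiting profile \eqref{hopf} breaks in the usual way: it stays bounded, while $\la\bar U_z=\la F_z/J$ becomes unbounded as $\theta\uparrow1/(2M_1)$.

\section{\bf The implicit solutions}\label{s5}
The limits in Theorem \ref{main} belong to a family of exact solutions, similar to the parabolic dKP solutions of \cite{MS3}. Let $G\not\equiv0$ be any smooth function that vanishes for large $\zeta$, and put
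\[
x_c=\sup\Big\{\zeta-\frac1{8G'(\zeta)^2}:\ G'(\zeta)\ne0\Big\}.
\]
For $x>x_c$ we have $|2pG'(x+\frac12p^2)|<1$ for all $p$. So the equation $s=p+2G(x+\frac12p^2)$ defines $p$ as a smooth function of $(x,s)$. The function $V=G(x+\frac12p^2)$ satisfies \eqref{Veq}, that is, $\p_x^{-1}V_s=sV-V^2$. For $u=t^{-1/2}V(x,y/\sqrt t)$ this gives
\[
2u_t+(u^2+\p_x^{-1}u_y)_y=t^{-3/2}\big[-V-sV_s+(sV)_s\big]=0 .
\]
Hence
\[
u=\frac1{\sqrt t}\,G\Big(x+\frac{(y-2ut)^2}{2t}\Big)
\]
defines a smooth solution of \eqref{EW} on $x>x_c$, $t>0$, with mass $\cA G$. By Theorem \ref{main}, a small localized solution converges on $x\ge-c\eps^{-2}$ to the member of this family that has the same mass $m(x)$. No other information about the data survives in the limit.

\end{document}
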